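\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Online Bipartite Edge Coloring via K\"onig's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blikstad, Svensson, Vintan and Wajc showed that bipartite graphs can be edge-colored online, under one-sided vertex arrivals, with $\Delta+O(\Delta^{2/3}\log^{1/3}n)$ colors. We give an elementary proof of their theorem. Each offline node keeps a fixed number of candidate colors, which lets us handle an arrival by applying K\"onig's theorem and picking one of the resulting matchings uniformly at random. The analysis takes under a page, and rests on the inequalities of Bernoulli and Markov.
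\end{abstract}

\section{Introduction}

By K\"onig's theorem \cite{Kon16}, the edges of a bipartite graph of maximum degree $\Delta$ can be partitioned into $\Delta$ matchings, that is, properly colored with $\Delta$ colors. More colors are needed if edges must be colored as they appear. The greedy algorithm uses at most $2\Delta-1$, and this cannot be improved when $\Delta$ is very small compared to the number of nodes $n$ \cite{BMN92}.

For $\Delta=\omega(\log n)$, Cohen, Peng and Wajc \cite{CPW19} achieved $(1+o(1))\Delta$ colors when the nodes of one side arrive one at a time, and showed that $\Delta+\Omega(\sqrt\Delta)$ colors are necessary. Blikstad, Svensson, Vintan and Wajc \cite{BSVW23} then gave a much shorter argument, with the better additive term $O(\Delta^{2/3}\log^{1/3}n)$. Theirs is the simplest proof of this bound that we know of. Later papers treat edge arrivals and deterministic algorithms \cite{BSVW24,BSVW25a,BSVW25b}. They use longer martingale arguments, and do not recover this additive term for all $\Delta$. In this note we give a simpler proof of the full result of \cite{BSVW23}.

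\begin{theorem}[See Theorem~\ref{thm:main}]\label{thm:intro}
Let $q=\lceil 3\Delta^{2/3}\ln^{1/3}n\rceil$. Under one-sided vertex arrivals, a polynomial-time online algorithm properly colors the edges of any $n$-node bipartite graph of maximum degree $\Delta$ with $\Delta+q$ colors, with probability at least $1-1/n$.
\end{theorem}

If $q>\Delta$, the greedy algorithm proves the theorem, so only the case $q\le\Delta$ needs an argument.

In the algorithm of \cite{BSVW23}, each neighbor of the arriving node spreads one unit of weight over \emph{all} of its unused colors. The weights thus vary between nodes and over time, and they are turned into a matching by dependent rounding in the matching polytope \cite{GKPS06}. The analysis proves two invariants by induction, keeps them valid through an auxiliary failure mode, and ends by invoking a Chernoff bound for weighted, negatively correlated variables \cite{PS97}.

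Our idea is to let each offline node offer a \emph{hand} of exactly $q$ colors, refilled from a private deck after each use. Since all hands always have the same size, each of these steps shrinks or disappears.
\begin{itemize}
\item There is nothing to round. K\"onig's theorem splits the offers into $q$ complete colorings of the new edges, and we pick one.
\item There are no marginals to track. We compare the algorithm with a game in which the nodes act independently, and there the only probability we need is given by symmetry. The comparison is one-sided, so on failure the algorithm can just stop.
\item There is no concentration theorem to import. The load of a color is a plain count of hands, and its tail is bounded in two lines.
\end{itemize}

Several ingredients are borrowed. From \cite{BSVW23} we keep the plan of sampling a matching between neighbors and colors, and the insight that mutually exclusive uses of a color create helpful negative correlation; for online matching this goes back to \cite{CW18}. Short candidate lists read from private random color orders appear in streaming algorithms that use $O(\Delta)$ colors \cite{BS23,GS24}, and random cyclic shifts in particular are used in \cite{BS23}. Bounding a tail by summing over subsets is a standard device, see \cite{PS97,IK10}.

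\section{Online edge coloring with hands of fixed size}

\paragraph{Problem statement.}
As in \cite{BSVW23}, a simple bipartite graph and an arrival order are fixed in advance, independently of the algorithm's random choices. The algorithm is given $n$, $\Delta$ and the \emph{offline} side of the graph. In round $t=1,2,\dots$ an \emph{online} node $w_t$ arrives with its neighborhood $N(w_t)$, and the edges of $w_t$ must receive their final colors before the next round.

\paragraph{Our algorithm.}
Let $K:=\Delta+q$. We use the palette $\Z_K$ and think of colors as cards. Each offline node owns a deck with one card of each color, cut at a random place.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]
\begin{algorithm}\label{alg:hands}\ \\[0.15cm]
\emph{Initially}, each offline node $v$ picks $r_v\in\Z_K$ uniformly and independently. Its \emph{deck} is the sequence $r_v+1,\dots,r_v+K$, and it draws the first $q$ of these colors into its \emph{hand}.

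\medskip\noindent
\emph{In round $t$:}
\begin{itemize}
\item Let $H_t$ be the bipartite graph joining each $v\in N(w_t)$ to the $q$ colors in its hand. If some color has degree greater than $q$ in $H_t$, \emph{abort}: discard all hands and stop.
\item Partition the edges of $H_t$ into $q$ matchings by K\"onig's theorem, and pick one of them uniformly at random.
\item Each $v\in N(w_t)$ \emph{plays} the color matched to it. That is, it gives this color to the edge $vw_t$, removes it from its hand, and draws the next color of its deck.
\end{itemize}
\end{algorithm}
\end{mdframed}

\begin{observation}\label{obs:valid}
Unless it aborts, Algorithm~\ref{alg:hands} outputs a proper $(\Delta+q)$-edge-coloring.
\end{observation}
\begin{proof}
A node draws at most $q+\Delta$ colors, so its deck suffices. The $q$ edges of $H_t$ at a node $v\in N(w_t)$ lie in different matchings, so each of the $q$ matchings covers $v$. Hence all edges of $w_t$ are colored, with distinct colors. Colors are also distinct at each offline node, as its deck contains every color only once.
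\end{proof}

\paragraph{Analysis overview.}
We must show that no color is held by more than $q$ neighbors of an arriving node. A hand contains a fraction
\[
p:=q/K
\]
of the palette, so we expect at most $p\Delta=(1-p)q$ such neighbors. The next lemma says that a set of nodes is no more likely to share a color than if their hands were independent. Markov's inequality then finishes the proof.

\begin{lemma}\label{lem:hold}
For every round $t$, color $c$ and set $S$ of offline nodes,
\[
\Pr[\text{all nodes of $S$ hold $c$ when $w_t$ arrives}]\le p^{|S|}.
\]
\end{lemma}
\begin{proof}
Assume $S\neq\emptyset$, and call the event $A$. Consider the \emph{solo game}, which has the same decks and arrivals but never aborts, and in which each neighbor of an arriving node independently plays a uniformly random color from its hand. In this game the hands are independent. Each has size $q$ and a distribution invariant under shifts of $\Z_K$, so it contains $c$ with probability $p$. Thus $A$ has probability exactly $p^{|S|}$ in the solo game. We show that, for every fixed choice of decks, $A$ is at most as likely in the algorithm as in the solo game.

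A node draws one color per edge, whatever it plays, so the fixed decks determine when each node is due to draw $c$. We may assume that all nodes of $S$ are due to draw $c$ before round $t$, since otherwise $A$ is impossible. Then, in both processes, $A$ occurs exactly when every round $s<t$ is \emph{safe}, meaning that there is no abort and no node of $S$ plays $c$.

Let $k_s$ be the number of nodes in $S\cap N(w_s)$ that are due to draw $c$ before round $s$. Condition on any history in which the rounds before $s$ are safe, so that these $k_s$ nodes still hold $c$. In the solo game, round $s$ is safe with probability $(1-1/q)^{k_s}$. The algorithm either aborts in round $s$, or puts the $k_s$ edges joining these nodes to $c$ into $k_s$ different matchings. In the latter case round $s$ is safe with probability
\[
1-k_s/q\le(1-1/q)^{k_s},
\]
by Bernoulli's inequality. Multiplying over all $s<t$ completes the comparison.
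\end{proof}

\begin{theorem}\label{thm:main}
If $q=\lceil 3\Delta^{2/3}\ln^{1/3}n\rceil\le\Delta$, then Algorithm~\ref{alg:hands} outputs a proper $(\Delta+q)$-edge-coloring with probability at least $1-1/n$.
\end{theorem}
\begin{proof}
Fix $t$ and $c$, and let $X$ count the neighbors of $w_t$ that hold $c$ when $w_t$ arrives. The quantity $(1+q/\Delta)^X$ is the sum of $(q/\Delta)^{|S|}$ over all sets $S$ of such neighbors. So, by Lemma~\ref{lem:hold},
\begin{equation}\label{eq:moment}
\E\big[(1+q/\Delta)^X\big]\le\sum_{S\subseteq N(w_t)}(pq/\Delta)^{|S|}\le(1+pq/\Delta)^{\Delta}\le e^{pq}.
\end{equation}
Since $1+q/\Delta=1/(1-p)$ and $\ln(1-p)\le -p-p^2/2$, Markov's inequality gives
\begin{equation}\label{eq:tail}
\Pr[X>q]\le(1-p)^q\,e^{pq}\le e^{-p^2q/2}\le n^{-27/8},
\end{equation}
where the last step uses $p\ge q/(2\Delta)$ and $q^3\ge27\Delta^2\ln n$. There are at most $nK\le2n^2$ pairs $(t,c)$, so the algorithm aborts with probability at most $2n^{-11/8}$. This is at most $1/n$, because $q\le\Delta$ forces $n>\Delta\ge27\ln n>18$. Observation~\ref{obs:valid} now gives the theorem.
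\end{proof}

\begin{remark}
The only graph theory used above is K\"onig's theorem. Appendix~\ref{app:konig} recalls its textbook proof, which also shows that Algorithm~\ref{alg:hands} runs in polynomial time. Appendix~\ref{app:memory} records a by-product: with smaller hands, the algorithm needs little memory.
\end{remark}

\appendix
\section*{APPENDIX}

\section{K\"onig's theorem}\label{app:konig}

\begin{lemma}[\cite{Kon16}]\label{lem:konig}
The edges of a bipartite graph of maximum degree at most $q$ can be partitioned into $q$ matchings, in polynomial time.
\end{lemma}
\begin{proof}
Start with $q$ empty matchings and insert the edges one by one. When $uv$ is inserted, some matching $M$ misses $u$ and some matching $M'$ misses $v$. If $M$ covers $v$, exchange $M$ and $M'$ along the maximal path of $M\cup M'$ that starts at $v$. This path enters the side of $u$ only through edges of $M$, so it avoids $u$. Now $M$ misses both $u$ and $v$, and we add $uv$ to it.
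\end{proof}

\section{Smaller hands and low memory}\label{app:memory}

Ghosh and Stoeckl \cite{GS24} color one-sided vertex arrivals online with $5\Delta$ colors in $\widetilde O(n)$ space, given oracle access to random bits. Their result also covers multigraphs and adaptive adversaries. For simple graphs fixed in advance, our algorithm brings the factor $5$ down to $1+\eps$.

\begin{theorem}
Let $0<\eps\le1$ and $\Delta\ge27\eps^{-3}\ln n$. Under one-sided vertex arrivals, an online algorithm with $O(\eps^{-2}n\log n)$ words of memory outputs a proper $\lceil(1+\eps)\Delta\rceil$-edge-coloring with probability at least $1-1/n$.
\end{theorem}
\begin{proof}
Set $q=\lceil\eps\Delta\rceil$ and $h=\lceil27\eps^{-2}\ln n\rceil$. Then $h\le q\le\Delta$ and $p=q/K\ge\eps/2$. Run Algorithm~\ref{alg:hands} on $K=\Delta+q$ colors, but with hands of size $h$, abort threshold $h$, and $h$ matchings per round. The proofs of Observation~\ref{obs:valid} and Lemma~\ref{lem:hold} apply with hand size $h$, and the bound in the lemma becomes $(h/K)^{|S|}$. Hence \eqref{eq:moment} and \eqref{eq:tail} become
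\[
\E\big[(1+q/\Delta)^X\big]\le(1+ph/\Delta)^\Delta\le e^{ph}
\qquad\text{and}\qquad
\Pr[X>h]\le e^{-p^2h/2}\le n^{-27/8},
\]
and the union bound is unchanged.

Each offline node stores only its hand and the next color of its deck. The graph $H_t$ has at most $\Delta h\le nh$ edges, and the procedure of Lemma~\ref{lem:konig} stores one label per edge. So $O(nh)$ words suffice.
\end{proof}

\end{document}
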